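# The local form of $\mathcal N=2$ Minkowski vacua in M-theory and massless type IIA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the conditions for $\mathcal N=2$ supersymmetry in compactifications of eleven-dimensional supergravity, and hence of massless type IIA, to four-dimensional warped Minkowski space. No ansatz is made for the internal metric, flux or spinors. Near a generic point every vacuum belongs to one of five families. Two are the known wrapped M5-brane and generalized Kähler geometries. The other three have two commuting isometries and are governed by one scalar equation in five variables, which is linear in one case and of Monge–Ampère type in the other two. We give the metric and flux for each family and prove that all its members are $\mathcal N=2$ vacua.

## 1 Introduction

Backgrounds with eight supercharges are among the best controlled in string theory, and many less supersymmetric constructions start from them. Without fluxes, four-dimensional $\mathcal N=2$ vacua of type II are compactifications on Calabi–Yau threefolds [1]. These are understood in two steps. Supersymmetry is first translated into the closure of two forms, $J$ and $\Omega$. The closure conditions are then integrated, so that locally the geometry comes from a Kähler potential obeying the complex Monge–Ampère equation.

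With fluxes, the first step has been carried out in generalized geometry. $\mathcal N=1$ vacua are characterized by equations on two pure spinors [2]. For $\mathcal N=2$ these are replaced by a singlet $L$ and a triplet $K_a$ of $E_{7(7)}$ structures [3]. Graña and Orsi [4] showed that in type IIA supersymmetry forces the twisted derivatives of $L$ and $K_a$ to vanish, up to one component of each. Ashmore and Waldram [5] then found necessary and sufficient conditions, in type II and M-theory, and named the solutions exceptional Calabi–Yau spaces. The equivalence of supersymmetry with the vanishing of generalized torsion was extended to all $\mathcal N$ in [6].

As far as we know, the second step has only been taken under extra assumptions. Vacua with only NS-NS flux are generalized Kähler [7], and at regular points come from a potential obeying a generalized Monge–Ampère equation [8,9]. If the spinors satisfy the projections of an M5-brane on a curve in a Calabi–Yau twofold, one finds the Fayyazuddin–Smith geometries [10,11,12]. Vacua with five-dimensional Poincaré symmetry were studied in [13,14], and those with an $SU(2)_R$ symmetry acting on a round $S^2$ were classified in [15]. The analogous problem for AdS$_4$ was treated in [16].

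Our purpose is to take the second step in general, for M-theory and for type IIA with zero Romans mass. We put the pair of internal spinors in a normal form depending on three angles. Its bilinears include enough closed forms to supply coordinates and a potential. In the generic case the spinors have trivial stabilizer in $Spin(7)$, and the potential obeys a one-parameter deformation of the Calabi–Yau equation.

In Section 2 we collect the facts about Killing spinors that we use, and in Section 3 we give the normal form. Section 4 states the classification and derives the generic family. Section 5 deals with type IIA, and Section 6 contains a discussion. Appendix A proves the normal form, and Appendices B, C and D derive the other families.

## 2 Killing spinors and their bilinears

We write the metric and supersymmetry parameter as
$$ds_{11}^2=H^{-1/3}ds^2(\mathbb R^{1,3})+H^{2/3}g,\qquad \epsilon=H^{-1/12}\,\zeta_+\otimes\chi+{\rm c.c.}\tag{2.1}$$
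Here $\zeta_+$ is constant, while $H$, $g$, the complex spinor $\chi$ and the four-form flux $G$ live on a seven-manifold $M$. Supersymmetry excludes a flux along $\mathbb R^{1,3}$. Gamma matrices and $*$ refer to $g$. Juxtaposed forms are wedged, except in line elements.

Internal Killing spinors form a complex vector space, and their hermitian products are constant [6]. By an $\mathcal N=2$ vacuum we mean a smooth, source-free solution of the field equations with two orthonormal Killing spinors $\chi^1,\chi^2$.

Let $(\,,)$ be the symmetric $Spin(7)$-invariant bilinear form on spinors, and set
$$m=H^{-1/2}(\chi,\chi),\quad v=\chi^\dagger\gamma_{(1)}\chi,\quad J=-i\chi^\dagger\gamma_{(2)}\chi,\quad \Omega=(\chi,\gamma_{(3)}\chi).$$
We use four known facts.

**(i)** For a unit Killing spinor,
$$dm=0,\qquad dv=0,\qquad G=-H*dJ,\qquad d(H^{1/2}\Omega)=\kappa\, m\,G,\tag{2.2}$$
with $\kappa$ a non-zero number. These are components of the equations for the eleven-dimensional two- and five-form bilinears [17], which do not assume $dG=0$. The overall sign of $G$ is a convention, reversed by a reflection of $\mathbb R^{1,3}$.

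**(ii)** A unit spinor with $(\chi,\chi)=0$ is called pure. It defines an $SU(3)$ structure, with $*J=\frac12vJ^2$. By Section 3.5 of [11], it is Killing if and only if
$$dv=0,\qquad d(H^{1/2}\Omega)=0,\qquad d(H*J)=0,\qquad G=-H*dJ.\tag{2.3}$$

**(iii)** Let $\xi_1+i\xi_2$ be the vector dual to $H^{-1/2}(\chi^1,\gamma_{(1)}\chi^2)$. In an $\mathcal N=2$ vacuum, $\xi_1$ and $\xi_2$ are commuting Killing vectors that preserve $H$, $G$ and $\chi^I$. They are the central charges of the Killing superalgebra [6].

**(iv)** A Killing spinor and $dG=0$ imply the field equations. Indeed, the flux equation $d(H^{-1}*G)=0$ follows from (2.2). Integrability [17] then gives $\mathcal E_{MN}\Gamma^N\epsilon=0$ for the Einstein equation $\mathcal E$, and for (2.1) this forces $\mathcal E=0$. The external Einstein equation also shows that $G=0$ on any open set where $H$ is constant.

## 3 $\mathcal N=2$ structures

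By (2.2), the symmetric matrix $H^{-1/2}(\chi^I,\chi^J)$ is constant. A constant $U(2)$ rotation brings it to ${\rm diag}(m_1-m_2,\,-m_1-m_2)$, with $m_1\ge m_2\ge0$. If $m_1\neq0$, we rescale the Minkowski coordinates to set
$$m_1=1,\qquad m_2=t\in[0,1],\qquad \mu\equiv\sqrt{1-t^2}.$$

If $|(\chi^2,\chi^2)|=1$ on an open set, then $H$ is constant there and $G=0$. There are then at least two real parallel spinors, so $M$ is locally $\mathbb R\times CY_3$. Otherwise we define angles $0\le q\le p$, with $p+q<\pi/2$, by
$$s_pc_q=m_1H^{1/2},\qquad c_ps_q=m_2H^{1/2},\tag{3.1}$$
where $s_p=\sin p$, $c_p=\cos p$, and so on.

### 3.1 The bilinears in an adapted frame

Appendix A shows that the pair $\chi^I$ has exactly one further invariant, an angle $\beta\in[0,\pi/2]$. We write
$$c=\cos\beta,\qquad s=\sin\beta,\qquad C=c_pc_q,\qquad S=s_ps_q.$$
Near every point of a dense open set there is an orthonormal coframe $(E_i,F_i,e)$, $i=1,2,3$, with volume form $E_{123}F_{123}e$, in which the bilinears are as follows. For $A=0,1,2,3$ let
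$$P_A=(CE_3,\ s_pE_1,\ s_qE_2,\ SE_3),\qquad Q_A=(SF_3,\ c_qF_1,\ c_pF_2,\ CF_3),$$
$$v_A=cP_A+sQ_A,\qquad n_A=cQ_A-sP_A,\qquad \omega_A=\star P_A+\star Q_A+n_Ae,\tag{3.2}$$
where $\star E_1=E_2E_3$, $\star F_1=F_2F_3$, and cyclically. With $\rho_a$ the Pauli matrices of $SU(2)_R$,
$$\chi^{I\dagger}\gamma_{(1)}\chi^J=(v_0+v_a\rho_a)^{IJ},\qquad -i\chi^{I\dagger}\gamma_{(2)}\chi^J=(\omega_0+\omega_a\rho_a)^{IJ},\tag{3.3}$$
$$H^{1/2}\xi_1^\flat=cc_qE_1+ss_pF_1,\qquad H^{1/2}\xi_2^\flat=cc_pE_2+ss_qF_2.\tag{3.4}$$
The Hodge duals are
$$*\omega_A=P_AF_{123}e+s\,(\star P_A)F_{123}+E_{123}(Q_Ae+c\star Q_A).\tag{3.5}$$
Applying (2.2) to all constant combinations of the $\chi^I$ gives
$$dv_A=0,\qquad d\omega_a=0\ \ (a=1,2,3),\qquad G=-H*d\omega_0.\tag{3.6}$$

### 3.2 Pure spinors

If $m_1=0$, all combinations of the $\chi^I$ are pure. Their three-forms span the same space as
$$\Omega_a=(E_1+iE_2)(F_ae+c\star F_a+isF_aE_3).\tag{3.7}$$

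If $m_1=1$ and $t<1$, there are two independent pure combinations, $\sqrt2\,\chi^\pm=\sqrt{1+t}\,\chi^1\pm\sqrt{1-t}\,\chi^2$. They have $J_\pm=\omega_0+t\omega_3\pm\mu\omega_1$ and, up to a constant phase,
$$\Omega_\pm=\Big(E_2-i\tfrac{c_p}{c_q}E_1\pm i\mu s_pE_3\Big)\Big(F_2-i\tfrac{s_q}{s_p}F_1\pm i\mu c_qF_3\Big)\Big(e-i(n_0+tn_3\pm\mu n_1)\Big).\tag{3.8}$$

In both cases, by (ii), $\mathcal N=2$ supersymmetry is equivalent to (3.6) together with the closure of $H^{1/2}\Omega$ and $H*J$ for the pure spinors. The value $t=1$ needs a separate argument, given in Section 4.2.

## 4 The $\mathcal N=2$ flux vacua

We will prove the following classification.

*Every $\mathcal N=2$ vacuum has a dense open subset on which it is locally one of the configurations I–V below. Conversely, each of these, with $G=-H*d\omega_0$, solves the field equations and preserves at least $\mathcal N=2$ supersymmetry.*

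| Family | Scalar bilinears | Angle $\beta$ | $\dim{\rm span}(\xi_1,\xi_2)$ |
|---|---|---|---|
| I | $m_1=0$ | $c=0$ | 0 |
| II | $m_1=1,\ t=0$ | $c=0$ | 1 |
| III | $m_1=0$ | $c\ne0$ | 2 |
| IV | $m_1=1,\ t=0$ | $c\neq0$ | 2 |
| V | $m_1=1,\ 0<t\le1$ | $cs\ne0$ | 2 |

The remaining case, $t>0$ with $cs=0$, has no flux. We count all fluxless vacua in family II. The labels refer to the chosen pair of spinors, so a vacuum with more supersymmetry may appear more than once.

### 4.1 Explicit form of the vacua

Subscripts $i$, $\bar j$, $y$ on the real function $U$ denote derivatives with respect to $z_i$, $\bar z_j$, $y$, where $i,j=1,2$. The vector field $k$ is either nowhere zero or identically zero, and $k^\flat$ and $|k|$ refer to the four-dimensional metric.

**I. Wrapped M5-branes.** On $\mathbb R^3\times\mathbb C^2$, with $U_{i\bar j}>0$ and $H=\det U_{i\bar j}$,
$$g=d\vec y^{\,2}+H^{-1}U_{i\bar j}dz_id\bar z_j,\qquad \omega_0=\frac{i}{2H}\partial\bar\partial U,\qquad \nabla^2_{\vec y}\,U+4\det U_{i\bar j}=0.\tag{4.1}$$

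**II. Generalized Kähler vacua.** These are the lifts of NS-NS vacua of type IIA with one internal spinor for each ten-dimensional supersymmetry parameter. They are the generalized Calabi–Yau metric geometries of [7,9].

**III. The linear family.** Let $(X,g_X)$ be a hyperkähler four-manifold with a triholomorphic Killing vector $k$. On $X\times\mathbb R_y$, take a complex one-form $\mathcal A$ and a function $h>0$ such that
$$d\mathcal A=\Phi+i\,dy\,\iota_k\Phi,\qquad \big(\nabla_X^2+\partial_y^2+k\circ k\big)h+\tfrac12\Phi_{mn}\bar\Phi^{mn}=0,\tag{4.2}$$
where $\Phi$ is a $y$-dependent anti-self-dual two-form on $X$. Let $w$ be a complex coordinate, $Dw=dw+\mathcal A$, $\vartheta=\frac i2Dw\,D\bar w$ and $\Lambda=1+|k|^2$. Then
$$H=\frac h\Lambda,\qquad g=\frac{|Dw|^2}{h}+\Lambda(dy^2+g_X)-(k^\flat)^2,\qquad\omega_0=\frac\vartheta h-dy\,k^\flat.\tag{4.3}$$

**IV. The first Monge–Ampère family.** Let $k$ be a real vector field on a domain in $\mathbb C^2$ that preserves $dz_1dz_2$, and let $\tilde k$ be its image under the complex structure. Let $U(z,\bar z,y)$ solve
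$$U_{yy}-k(kU)+4\det U_{i\bar j}=4,\tag{4.4}$$
with $g_4=U_{i\bar j}dz_id\bar z_j>0$ and $N\equiv\det U_{i\bar j}-1-|k|^2>0$. With two more coordinates $x,\psi$,
$$\begin{aligned}H&=\frac N{\det U_{i\bar j}},\qquad D\psi=d\psi+\tfrac i4(\partial-\bar\partial)U_y+\tfrac14k(\tilde kU)\,dy,\\ g&=dx^2+\frac{D\psi^2+(dx-k^\flat)^2}{N}+\det U_{i\bar j}\,dy^2+g_4,\\ \omega_0&=\frac{(dx-k^\flat)D\psi}{N}-dy\,\tilde k^\flat.\end{aligned}\tag{4.5}$$

**V. The generic family.** Fix $t\in(0,1]$ and let $U(z,\bar z,y)$ solve
$$\frac t4\det\begin{pmatrix}U_{yy}&U_{y\bar j}\\U_{iy}&U_{i\bar j}\end{pmatrix}=1-\frac{\mu^2}2{\rm Re}\det U_{ij}+\frac{\mu^4}{16}\det\begin{pmatrix}U_{ij}&U_{i\bar j}\\U_{\bar ij}&U_{\bar i\bar j}\end{pmatrix}.\tag{4.6}$$
Define
$$\varpi=dz_1dz_2-\frac{\mu^2}4dU_1dU_2,\qquad \varrho=-\frac i2dU_i\,dz_i,\qquad y_3=\frac{U_y}4-\frac{1+t^2}{2t}\,y.\tag{4.7}$$
We require $U$ to be *admissible*, meaning that there is a real coframe $(n_A,e)$ with
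$$\begin{aligned}\varpi&=(tn_1+in_2)(e-in_0)+(tn_2-in_1)n_3,& \varrho&=n_1n_2+n_3(e-in_0),\\ n_0&=-a\,dy+b\,dy_3,& n_3&=-b\,dy+\tilde a\,dy_3,\end{aligned}\tag{4.8}$$
for functions $a,\tilde a,b>0$ with $a\tilde a-b^2=1$. We will see that, among solutions of (4.6), this is a non-empty open condition on the Hessian, and that the coframe is determined algebraically. With two more coordinates $y_1,y_2$, and $t_1=t$, $t_2=1/t$,
$$\begin{aligned}H^{-1}&=1+t^2+t\,\frac{a+\tilde a}{b},\\ g&=\sum_{i=1,2}\Big[dy_i^2+n_i^2+\frac{t_i}b\big(\tilde a\,dy_i^2-2\,dy_i\,n_i+a\,n_i^2\big)\Big]+\frac b{tH}\big(a\,dy^2-2b\,dy\,dy_3+\tilde a\,dy_3^2\big)+e^2,\\ \omega_0&=\frac1b\big(\tilde a\,dy_1dy_2-dy_1n_2-n_1dy_2+a\,n_1n_2\big)+n_0e.\end{aligned}\tag{4.9}$$

We now derive family V. The other families are treated in Appendices B–D.

### 4.2 Solving the Killing spinor equations for $t>0$

**Closed forms on the base.** From (3.1),
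$$P_3+\tfrac1tP_0=\tfrac{s_p}{s_q}E_3,\quad Q_3+\tfrac1tQ_0=\tfrac{c_q}{c_p}F_3,\quad P_3+tP_0=\tfrac{s_q}{s_p}E_3,\quad Q_3+tQ_0=\tfrac{c_p}{c_q}F_3.$$
Also $P_AP_B+Q_AQ_B=v_Av_B+n_An_B$. Hence
$$\begin{aligned}\omega_1'&\equiv\omega_1-v_2(v_3+v_0/t)=n_1e+n_2(n_3+n_0/t),\\ \omega_2'&\equiv\omega_2-(v_3+tv_0)v_1=n_2e+(n_3+tn_0)n_1,\\ \omega_3'&\equiv\omega_3-v_1v_2=n_3e+n_1n_2.\end{aligned}\tag{4.10}$$
These forms are closed by (3.6).

Suppose first that $s\equiv0$. Then $v_3=t\tan^2p\;v_0$ with $v_0\neq0$, so $dp\propto E_3$. The vector dual to $E_3$ annihilates the closed forms $\omega'_a$, and therefore preserves them. It then preserves the ratio $\omega_3'^2/\omega_1'^2=c_p^2$. So $p$, $q$ and $H$ are constant, and $G=0$. For $c\equiv0$ the same argument applies, with $F_3$ in place of $E_3$ and the ratio $s_q^2$.

Now let $cs\ne0$ and write $v_A=dy_A$, $y=y_0$. By (3.4), $\xi_1$ and $\xi_2$ annihilate $n_A$, $e$, $v_0$ and $v_3$, and we may take $\xi_1=\partial_{y_1}$, $\xi_2=t\,\partial_{y_2}$. The forms $\omega_a'$, $v_0$, $v_3$ descend to the five-dimensional quotient $B$. Eliminating $E_3,F_3$ from (3.2) gives the second line of (4.8), with
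$$(a,\ \tilde a,\ b)=\frac{(s^2C^2+c^2S^2,\ \ c^2C^2+s^2S^2,\ \ CS)}{cs\,(C^2-S^2)}.\tag{4.11}$$
For fixed $t$, this is a bijection from the allowed angles to the positive triples with $a\tilde a-b^2=1$. The inverse is determined by $\tilde a-a=2\cot2\beta$ and $(a+\tilde a)/b=C/S+S/C$. Expressing $E_i,F_i$ in terms of $v_A,n_A$, and using $CS=tH$, gives (4.9). We also obtain
$$n_0n_3=-v_0v_3,\qquad v_0n_0=v_3n_3.\tag{4.12}$$

By the first of these relations, $\varpi=t\omega_1'+i\omega_2'$ and $\varrho=\omega_3'+in_0n_3$ are closed. They have the form (4.8), and
$$\varpi\pm\mu\varrho=(tn_1+in_2\pm\mu n_3)\big(e-i(n_0+tn_3\mp\mu n_1)\big).\tag{4.13}$$

**The potential.** We obtain $U$ as a generating function, following the idea used for the generalized Kähler potential in [8].

A closed decomposable complex two-form $\Theta$ with $\Theta\bar\Theta\neq0$ descends along its real kernel to a holomorphic volume form on a complex surface. It is therefore a product of two exact one-forms, and its factorization at one point can be prescribed. For $t<1$ we apply this to both forms (4.13) and write
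$$\varpi\pm\mu\varrho=d(z_1\pm\mu w_2)\,d(z_2\mp\mu w_1),$$
with $dz_1=tn_1+in_2$ and $dz_2=e-i(n_0+tn_3)$ at the chosen point. Thus
$$\varpi=dz_1dz_2+\mu^2dw_1dw_2,\qquad\varrho=dw_i\,dz_i.\tag{4.14}$$
On the real kernel of the $dz_i$ at that point, $dy=(b+t\tilde a)n_3\ne0$. So $(z_1,z_2,y)$ are coordinates on $B$.

For $t=1$ we get $\varpi=dz_1dz_2$ and the same coordinates. Write $\varrho=d\alpha$. Since $\varrho\,\varpi=0$, the form $\alpha$ modulo the $dz_i$ is closed under $\bar\partial+dy\,\partial_y$. The Poincaré and Dolbeault lemmas give $\alpha=df+w_idz_i$, so (4.14) holds again.

Since ${\rm Im}\,\varrho=-dy\,dy_3$, there is a real function $U$ with
$${\rm Im}(w_idz_i)-\Big(y_3+\frac{1+t^2}{2t}y\Big)dy=-\frac14dU.$$
This gives $w_i=-\frac i2U_i$ and (4.7). Finally, (4.10) implies
$$dy\,\varpi\bar\varpi-\tfrac t2\,dU_y\,\varrho^2=4t\,n_1n_2\,(v_0n_0-v_3n_3)\,e.\tag{4.15}$$
Using $\varrho^2=\frac12dU_1dU_2dz_1dz_2$, the left side vanishes exactly when (4.6) holds. The Monge–Ampère equation is thus the second relation in (4.12).

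**Admissibility is open.** For any $U$, the forms (4.7) obey
$$\varpi\varrho=0,\qquad\varpi^2+\mu^2\varrho^2=0,\qquad {\rm Im}\,\varrho=o\equiv-dy\,dy_3.$$
Put $(\omega_1',\omega_2',\omega_3')=({\rm Re}\,\varpi/t,\ {\rm Im}\,\varpi,\ {\rm Re}\,\varrho)$ and $V={\rm span}(dy,dy_3)$. Assume that $o\ne0$, and that modulo $V$ these forms equal $(n_1e,\,n_2e,\,n_1n_2)$ for some basis $n_1,n_2,e$. This is an open condition, and it fixes the basis modulo $V$ up to an overall sign.

There is a unique shift of the basis by elements of $V$ for which
$$\begin{aligned}\omega_1'&=n_1e+n_2\alpha_1+e\lambda_1+b_1o,\\ \omega_2'&=n_2e+\alpha_2n_1+e\lambda_2+n_2\lambda_3+b_2o,\\ \omega_3'&=n_1n_2+n_3e+b_3o,\end{aligned}$$
with $n_3,\alpha_i,\lambda_a\in V$. The identity $\varpi\varrho=0$ gives $\lambda_1=\lambda_2=0$, $b_a=0$ and $t\alpha_1n_3=o$. The identity $\varpi^2+\mu^2\varrho^2=0$ gives $\lambda_3=0$ and $\alpha_2=t^2\alpha_1+\mu^2n_3$.

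With $n_0=t(\alpha_1-n_3)$ we recover (4.10) and $n_0n_3=o$. If $U$ solves (4.6), then (4.15) gives the rest of (4.8), with $a\tilde a-b^2=1$. Positivity of $a$ and $b$ is again an open condition, and it fixes the overall sign.

**Sufficiency.** Given an admissible solution, define the angles by (4.11), the frame by (3.2), and the spinors by the normal form (A.1). The closure conditions in (3.6) hold by construction.

Let $t<1$. Equations (3.8) and (4.13) give
$$tH^{1/2}\Omega_\pm=-(tv_1+iv_2\mp\mu v_3)(\varpi\mp\mu\varrho),$$
which is closed. Next, use $v_1n_1=H^{1/2}E_1F_1$, $v_2n_2=tH^{1/2}E_2F_2$ and $b\,v_0v_3=tHE_3F_3$ in (3.5). This gives
$$\begin{aligned}tH*\omega_1&=v_1n_1(v_2v_0+n_2n_0)e+v_2n_2v_0v_3\big(n_1-(\tilde a+b/t)v_1\big)\\&=v_1v_2v_0\,\omega_1'+\tfrac t2v_1(\omega_1'^2-\omega_3'^2)-v_2v_0v_3\,\omega_3',\end{aligned}$$
and
$$\begin{aligned}H*(\omega_0+t\omega_3)&=\big[(\tilde a+\tfrac bt)v_1v_2-v_1n_2-n_1v_2+(a+\tfrac bt)n_1n_2\big]v_0v_3e+\tfrac1tv_1v_2n_1n_2(v_3+tv_0)\\&=\tfrac1tv_1v_2(v_3+tv_0)\,\omega_3'+v_0v_3(v_2\omega_1'-v_1\omega_2')+(a+\tfrac bt)\,n_1n_2v_0v_3e.\end{aligned}$$
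In the final form of each, every term is a product of closed forms or a five-form on $B$. Hence $H*J_\pm$ is closed, and $\chi^\pm$ are Killing by (ii).

For $t=1$ we pass to a limit. At fixed $y$ one has $\omega_3'=\frac i2\partial\bar\partial U$, and $dy\,\omega_3'^2\neq0$ because $\tilde a\neq0$. So $\det U_{i\bar j}\ne0$, and (4.6) can be solved for $U_{yy}$.

Given a $t=1$ solution and a point, take polynomial Cauchy data on the slice of constant $y$ that match it to third order. For $t<1$ close to $1$, the Cauchy–Kovalevskaya theorem gives admissible solutions with these data. Their 3-jets at the point converge to that of the given solution as $t\to1$. The Killing spinor equations for $\chi^1,\chi^2$ at the point depend continuously on $t$ and on this 3-jet, so they hold at $t=1$.

Since $m\neq0$ for $\chi^2$, the last equation in (2.2) shows that $G$ is exact. By (iv), all the field equations follow.

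**Existence.** Flat space with constant spinors (A.1) gives admissible solutions for every $t$, with a continuum of values of $H$. The Cauchy–Kovalevskaya theorem extends any nearby analytic data $(U,U_y)$, two free functions of four variables, to an admissible solution. Since $H$ is a non-constant function of the Hessian, the cubic terms in the data can be chosen so that $dH\neq0$. These vacua have non-zero flux.

## 5 $\mathcal N=2$ vacua in type IIA

A type IIA vacuum with zero Romans mass lifts locally to eleven dimensions. The lift has a nowhere vanishing Killing vector on $M$ that preserves $H$, $G$ and $\chi^I$. Conversely, any such vector gives a reduction that keeps $\mathcal N=2$. Near a generic point, the massless IIA vacua are therefore exactly the reductions of I–V along such symmetries.

The $SU(8)$ spinors $\theta^I$ of [4] are the $\chi^I$, split by six-dimensional chirality. In eleven dimensions, $\xi_1+i\xi_2$ is the vector component of $L$, and the $v_a$ are the one-form components of $K_a$.

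In the restricted ansatz $\tilde\eta^I=0$ of [4], the two spinors have definite and opposite chiralities, so $v_0=0$. Unless the flux vanishes, (3.2) then forces $c=0$ and $q=0$. That ansatz therefore reaches only families I and II. Families III–V need the general spinors.

## 6 Discussion

We have integrated the $\mathcal N=2$ conditions of [4,5] for M-theory and massless type IIA. Apart from wrapped M5-branes and generalized Kähler vacua, the solutions are described by (4.2), (4.4) and (4.6).

Several limits are familiar. For $k=0$, family III is an M5-brane wrapped on a torus fibred over a hyperkähler base, an analogue of the backgrounds of [18]. When $k\neq0$ preserves $h$ and $\Phi$, its metric has the form of the $T^3$ deformation of [19], but (4.2) does not require this invariance. For $k=0$ in family IV, the coordinate $x$ joins $\mathbb R^{1,3}$, and one obtains five-dimensional vacua of the kind studied in [13,14]. At $t=1$, (4.6) is the Calabi–Yau equation for a threefold potential with a translation symmetry. We are not aware of earlier derivations of family V, or of III and IV with general $k$.

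The result is local, and it does not address sources or the loci where the type of the structure changes. It also does not cover non-zero Romans mass, which the equations of [4,5] can accommodate but which has no eleven-dimensional lift. The normal form of Appendix A is purely algebraic, so it remains available for that case.

## A Normal form for the spinors

On $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$, with Pauli matrices $\sigma_i$ and $\tau_i$, take
$$\gamma(E_i)=\sigma_i\otimes1\otimes\tau_1,\qquad\gamma(F_i)=1\otimes\sigma_i\otimes\tau_2,\qquad\gamma(e)=1\otimes1\otimes\tau_3.$$
The bilinear form is $(\chi,\chi')=\chi^T(\varepsilon\otimes\varepsilon\otimes\tau_1)\chi'$, with $\varepsilon=i\sigma_2$. Let $u=(e^{-i\beta/2},e^{i\beta/2})/\sqrt2$, so that $u^T\tau_1=u^\dagger$ and $u^\dagger\tau_iu=(c,s,0)$. The normal form is
$$\begin{aligned}\chi^1&=\big(\cos\tfrac{p-q}2\,|{\uparrow\uparrow}\rangle+\sin\tfrac{p-q}2\,|{\downarrow\downarrow}\rangle\big)\otimes u,\\ \chi^2&=\big(\cos\tfrac{p+q}2\,|{\uparrow\downarrow}\rangle+\sin\tfrac{p+q}2\,|{\downarrow\uparrow}\rangle\big)\otimes u.\end{aligned}\tag{A.1}$$
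It has $(\chi^I,\chi^J)={\rm diag}(\sin(p-q),-\sin(p+q))$, in agreement with (3.1).

**Bilinears.** Taking the expectation value in $u$ gives
$$\begin{aligned}\gamma_{(1)}&\to cE_i\ \sigma_i\otimes1+sF_i\ 1\otimes\sigma_i,\\ -i\gamma_{(2)}&\to(\star E_i-sE_ie)\,\sigma_i\otimes1+(\star F_i+cF_ie)\,1\otimes\sigma_i,\\ -i\gamma_{(3)}&\to cE_{123}+sF_{123}+\big(s(\star E_i)F_j+cE_i\star F_j+E_iF_je\big)\,\sigma_i\otimes\sigma_j.\end{aligned}\tag{A.2}$$
Between the $\chi^I$, the hermitian matrix elements are
$$\sigma_i\otimes1\to(s_p\rho_1,\ s_q\rho_2,\ C+S\rho_3),\qquad1\otimes\sigma_i\to(c_q\rho_1,\ c_p\rho_2,\ S+C\rho_3).$$
In $(\chi^1,\,\cdot\,\chi^2)$ the same operators give $(c_q,ic_p,0)$ and $(s_p,is_q,0)$. This proves (3.3) and (3.4).

A combination of the $\chi^I$ is pure exactly when it is a product $u_1\otimes u_2\otimes u$. Put $\mathsf E=(u_1^T\varepsilon\sigma_iu_1)E_i$ and $\hat{\mathsf E}=(u_1^\dagger\sigma_iu_1)E_i$, and define $\mathsf F,\hat{\mathsf F}$ from $u_2$ in the same way. Since $\star\mathsf E=-i\mathsf E\hat{\mathsf E}$ and $\star\mathsf F=-i\mathsf F\hat{\mathsf F}$, (A.2) gives
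$$\Omega=i\,\mathsf E\,\mathsf F\,\big(e-i(c\hat{\mathsf F}-s\hat{\mathsf E})\big).$$
For $p=q=0$ we have $u_1=|{\uparrow}\rangle$, which gives (3.7). For $\chi^\pm$, the factors $u_1,u_2$ are real, with spin vectors $(\pm\mu s_p,0,c_p/c_q)$ and $(\pm\mu c_q,0,s_q/s_p)$. A real $u_1$ with spin vector $(r_1,0,r_3)$ has $\mathsf E=i(E_2-ir_3E_1+ir_1E_3)$, which gives (3.8).

**Generality.** Take any orthonormal pair with the above values of $(\chi^I,\chi^J)$. Its four real and imaginary parts are orthogonal, with non-zero lengths fixed by $p$ and $q$. The pair is thus equivalent to an orthonormal four-frame in $\mathbb R^8$.

The group $Spin(7)$ is transitive on orthonormal three-frames. The stabilizer $SU(2)$ fixes their triple cross product and acts in the standard way on the remaining $\mathbb R^4$ [20]. Four-frames are therefore classified by the value of the Cayley form on them.

Up to a fixed sign, this value is the cosine of the angle between $\chi^{1\dagger}\gamma_{(1)}\chi^1$ and $\chi^{2\dagger}\gamma_{(1)}\chi^2$. For (A.1) these one-forms are $(C\pm S)(cE_3\pm sF_3)$, so the cosine is $\cos2\beta$ and every orbit occurs. A smooth frame exists near points where $cs\neq0$, and near points around which $cs$ vanishes identically. Such points form a dense open set.

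## B Families I and II

Here $c=0$, $s=1$ and $q=0$.

Suppose $p=0$. Then $F_a=dy_a$, and $H^{1/2}\Omega_a=-dy_a\Theta$ with $\Theta=H^{1/2}(E_1+iE_2)(e+iE_3)$. Closure for all $a$ makes $d\Theta$ proportional to $d^3y$. It must then vanish, because the vectors dual to the $F_a$ annihilate $\Theta$. So $\Theta=dz_1dz_2$.

The forms $\omega_a=\star F_a$ and $H*\omega_a\propto\Theta\bar\Theta\,dy_a$ are closed. Closure of $H*\omega_0=H\omega_0\,d^3y$ says that $j=H\omega_0$ is Kähler at fixed $\vec y$. Hence $j=\frac i2\partial\bar\partial U$, and comparing volume forms gives $H=\det U_{i\bar j}$. The flux is
$$G=i(\bar\partial-\partial)H\,d^3y+\tfrac12\epsilon_{abc}\,dy_b\,dy_c\,\partial_{y_a}j.$$
It is closed when $\nabla^2_{\vec y}U+4H$ is pluriharmonic in $z$. A pluriharmonic shift of $U$ then gives (4.1), as in [10,11,12].

Suppose $p>0$. Then $F_1=dx$, $\xi_1=\partial_x$ has unit norm, and $\omega_0$ has no leg along $x$. So $G$ is divisible by $dx$. Reducing along $x$ gives an unwarped IIA background with $e^{2\phi}=H$ and no R-R flux. The spinors $\chi^\pm$ have $v=\pm dx$, so they have opposite six-dimensional chiralities. They belong to different ten-dimensional supersymmetry parameters, and this is family II.

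## C Family III

Here $p=q=0$ and $c\ne0$. Put $f_a=cF_a$ and $v_0=cE_3=dy$.

**Supersymmetry.** The forms
$$j_a=\omega_a-\tfrac12\epsilon_{abc}v_bv_c=\tfrac12\epsilon_{abc}f_bf_c+f_ae$$
are closed and have a common kernel. They descend to a hyperkähler four-manifold $X$ with coframe $(f_a,e)$. Let $k^\flat=(s/c)e$. Then $\iota_kj_a=-v_a$, so closure of the $v_a$ says that $k$ is a triholomorphic Killing vector on $X$. Also $\Lambda=c^{-2}$.

By (3.4) we can write $E_1+iE_2=h^{-1/2}Dw$, where $h=\Lambda H$ and $\mathcal A$ are defined on $X\times\mathbb R_y$. This gives (4.3).

Equation (3.7) becomes $H^{1/2}\Omega_a=Dw\,(j_a+i\,dy\,\iota_kj_a)$, and the second factor is closed. Write $d\mathcal A=\Phi+dy\,\alpha$, with $\Phi$ and $\alpha$ along $X$. Closure of $H^{1/2}\Omega_a$ is equivalent to $\Phi j_a=0$ and $(\alpha-i\iota_k\Phi)j_a=0$. These say that $\Phi$ is anti-self-dual and that the first equation in (4.2) holds.

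From (3.5),
$$H*\omega_a=\vartheta\,dy\,j_a,\qquad H*\omega_0=-\vartheta\,\iota_k{\rm vol}_X+(\text{a five-form on }X\times\mathbb R).$$
These are closed, because $d\mathcal A\,dy\,j_a=0$ and $d\mathcal A\,\iota_k{\rm vol}_X=0$. This exhausts the supersymmetry conditions.

**Bianchi identity.** Let $*_5$ be the Hodge star of the coframe $(E_3,F_a,e)$. It obeys
$$*_5(f_2f_3)=dy\,f_1e,\qquad *_5(f_1e)=\Lambda\,dy\,f_2f_3,\qquad *_5(dy\,f_1)=f_2f_3e,$$
and cyclically. Both $\Phi$ and $dk^\flat$ are combinations of $f_1e-f_2f_3$ and its cyclic images, and $d\Lambda=-\iota_kdk^\flat$. It follows that
$$*_5d\mathcal A=-d\mathcal A\,(\Lambda\,dy-ik^\flat),\qquad *_5(dy\,dk^\flat)=-\Lambda\,d(k^\flat/\Lambda).$$
Inserting these in $G=-H*d\omega_0$ gives
$$G=\Lambda^{-1}*_5dh+d\big(\Lambda^{-1}\vartheta\,k^\flat\big)-{\rm Re}(D\bar w\,\Phi)\,dy.$$
The five-dimensional volume form is $\Lambda^2dy\,{\rm vol}_X$, and the inverse metric is $\Lambda^{-1}(\partial_y^2+g_X^{-1}+k\otimes k)$. Therefore
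$$dG=\Big[(\nabla_X^2+\partial_y^2+k\circ k)h+\tfrac12\Phi_{mn}\bar\Phi^{mn}\Big]dy\,{\rm vol}_X.$$
So $dG=0$ is the second equation in (4.2), and (iv) completes the proof in both directions.

## D Family IV

Here $q=0$, $H=s_p^2$ and $c\neq0$. Put $v_0=dy$, $v_1=dx$ and $N=s_p^2/(c^2c_p^2)$. By (3.4) we can take $\xi_1=\partial_x$ and $\xi_2=\partial_\psi$. Then $E_2=N^{-1/2}D\psi$, with $D\psi=d\psi+\mathcal A$.

**The conditions (3.6).** The form
$$\Theta=\omega_2+i\omega_3+i(v_2+iv_3)v_1=cc_p(F_2+iF_3)(e-in_1)$$
is closed and decomposable, with $\Theta\bar\Theta\ne0$. So $\Theta=dz_1dz_2$, and $(z_i,y)$ are coordinates on the quotient by $\xi_1,\xi_2$.

The coframe $(F_2,F_3,n_1,e)$ defines a $y$-dependent hermitian metric $g_4$, with two-form $j=F_2F_3+n_1e$. Let $k^\flat=(s/c)n_1$, so that $\tilde k^\flat=(s/c)e$. Then $\iota_k\Theta=i(v_2+iv_3)$. Closure of $v_2$ and $v_3$ says that $k$ is independent of $y$ and preserves $\Theta$.

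Closure of $\omega_1=D\psi\,dy+j$ gives, after a shift of $\psi$,
$$j=\tfrac i2\partial\bar\partial U,\qquad\mathcal A=\tfrac i4(\partial-\bar\partial)U_y+\alpha\,dy,$$
for a real function $\alpha$. Comparing $j^2$ with $\Theta\bar\Theta$ gives $\det U_{i\bar j}=(cc_p)^{-2}$. Hence $N=\det U_{i\bar j}-1-|k|^2$. With $s_pE_1=c(dx-k^\flat)$, we obtain $H$, $g$ and $\omega_0$ as in (4.5).

**The three-forms.** By (3.8), $H^{1/2}\Omega_+$ and $H^{1/2}\bar\Omega_-$ equal
$$\big[D\psi+iN\,dy\mp i(dx-k^\flat)\big]\,(\Theta\mp dy\,\iota_k\Theta).$$
The second factor is closed, and its kernel on the quotient is spanned by $\partial_{\bar z_i}$ and $\partial_y\pm k$. So the product is closed if and only if $\theta_\pm=\mathcal A+iN\,dy\pm ik^\flat$ is closed along this kernel.

Let $Z=\frac12(k-i\tilde k)$ and $f_\pm=-\frac i4U_y\pm\frac i2ZU$. Then $\theta_\pm-df_\pm$ vanishes on the $\partial_{\bar z_i}$. On $\partial_y\pm k$ it equals, for both signs,
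$$R=\alpha+i(\det U_{i\bar j}-1)+\tfrac i4U_{yy}-\tfrac i2k(ZU).$$
Both closure conditions therefore say that $R$ is holomorphic in $z$.

Now shift $U\to U+\varphi+\bar\varphi$, with $\varphi(z,y)$ holomorphic in $z$, and compensate by a shift of $\psi$. This changes $R$ by $\frac i2(\partial_y-k)(\partial_y+k)\varphi$. The flows of $\partial_y\pm k$ preserve holomorphy, so two integrations along them set $R=0$. The real part of $R=0$ gives $\alpha=\frac14k(\tilde kU)$, and the imaginary part gives (4.4).

**The five-forms.** Let $\nu=\frac14\Theta\bar\Theta$. From (3.5),
$$\begin{aligned}H*\omega_1&=dx\,\big(\tfrac12\omega_1^2-\omega_1v_2v_3-\nu\big)+D\psi\,dy\,\iota_{\tilde k}\nu,\\ H*\omega_0&=-dx\,\big(D\psi\,\iota_{\tilde k}\nu+N\,dy\,\iota_k\nu\big)+(\text{a five-form on the quotient}).\end{aligned}$$
The first is closed, because $d\mathcal A\,dy\,\iota_{\tilde k}\nu$ is a six-form on a five-manifold. The second is closed if $d\mathcal A(\partial_y,\tilde k)=kN$.

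Since $|k|^2=\frac14(k^2+\tilde k^2)U$, equation (4.4) can be written as $N=-\frac14(\partial_y^2+\tilde k^2)U$. Hence
$$d\mathcal A(\partial_y,\tilde k)=-\tfrac14kU_{yy}-\tilde k\alpha=kN,$$
as required. By (ii), both $\chi^\pm$ are Killing. Since $m_1\ne0$, (2.2) gives $dG=0$, and (iv) gives the field equations.
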